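\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\TD}{\mathrm{TD}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Dqc}{\Delta^{\rm qc}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Optimal Private Kernels of a Tukey Region in Low Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
An $(\alpha,\Delta)$-kernel of the Tukey region $D_P(\kappa)\subset\R^d$ is a set whose convex hull lies, up to scaling by $1\pm\alpha$, between $D_P(\kappa)$ and $D_P(\kappa-\Delta)$. Gao and Sheffet computed such a kernel privately with $\Delta$ of order $\alpha^{-d/2}$, at a depth $\kappa$ chosen by their algorithm. They asked whether every depth can be handled, whether the exponent can be lowered, and what lower bounds hold.

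We answer all three questions. We give an efficient private algorithm for every dataset and every prescribed depth, with no fatness, volume or non-degeneracy assumption. For fixed $d\ge3$ and fixed privacy parameters it attains $\Delta=O(\alpha^{-(d-2)/4})$, plus a term independent of $\alpha$. We prove a matching lower bound. Pure differential privacy admits the same exponent. In the plane the optimal loss is $\Theta(\log^{3/2}(1/\alpha))$ under approximate privacy and $\Theta(\log^2(1/\alpha))$ under pure privacy.
\end{abstract}

\section{Introduction}

A single record can change the convex hull of a dataset arbitrarily, so a differentially private description of its shape must aim at something more robust. The \emph{Tukey depth} $\TD(x,P)$ is the least number of points of $P$ in a closed halfspace containing $x$. The \emph{Tukey regions} $D_P(\kappa)=\{x:\TD(x,P)\ge\kappa\}$ are nested convex polytopes, starting from $D_P(1)=\CH(P)$. Gao and Sheffet~\cite{GS21} adapted the kernels of~\cite{AHV04} to these regions.

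\begin{definition}[\cite{GS21}]\label{def:kernel}
A set $\calS$ is an \emph{$(\alpha,\Delta)$-kernel} of $D_P(\kappa)$ if, for some points $c_1,c_2$,
\[(1-\alpha)(D_P(\kappa)-c_1)\subset\CH(\calS)-c_1\quad\text{and}\quad\CH(\calS)-c_2\subset(1+\alpha)(D_P(\kappa-\Delta)-c_2).\]
\end{definition}

Their main theorem finds, for a large enough dataset, some depth $\kappa$ and a kernel at that depth with
\[\Delta=O_d\Big(\tfrac1\epsilon\,\alpha^{-d/2}\sqrt{\log\tfrac1\delta}\,\log\tfrac1{\alpha\beta}\Big),\]
where $\beta$ is the failure probability. A variant has exponent $(d-1)/2$. The depth cannot be prescribed, because their method needs $D_P(\kappa)$ and $D_P(\kappa-\Delta)$ to have comparable volumes. They leave three problems open: handling an arbitrary depth, proving lower bounds, and privatizing the optimal construction with $\alpha^{-(d-1)/2}$ directions. By composition, the last would give exponent $(d-1)/4$.

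The true exponent is $(d-2)/4$. To see why, suppose the region is a ball. It is described by $\alpha^{-(d-1)/2}$ halfspaces, and one data point may lie in a constant fraction of them. However, that point affects the \emph{difference} between the counts of two adjacent halfspaces for only $\alpha^{-(d-2)/2}$ pairs, so it pays to release differences. The work lies in doing this for an unknown region, which may be thin, have flat faces, and move quickly with $\kappa$.

\paragraph{The Setting: Fixed Dimension and a Fine Grid.}
As in~\cite{GS21}, the dimension $d\ge2$ is constant, and all hidden constants may depend on it. The input $P$ is a multiset of $n$ points from the grid $\G^d\subset[0,1]^d$ of spacing $2^{-\upsilon}$. Neighboring datasets differ by adding or removing one point. Throughout, $\alpha,\beta\in(0,\frac12)$, $\epsilon\in(0,1]$ and $\delta\in[0,\frac12)$. An algorithm is \emph{efficient} if its expected running time is polynomial in $n,\upsilon,1/\alpha,1/\epsilon,\log(1/\beta)$ and, when $\delta>0$, $\log(1/\delta)$. We assume exact sampling from explicit continuous distributions.

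\paragraph{Detailed Contribution and Organization.}
Section~\ref{sec:prelim} collects the background.
\begin{itemize}
\item In Section~\ref{sec:round} we privately round an arbitrary Tukey region. Each search is confined to the slabs found before it, which removes the need for comparable volumes. We then pass to the polar body.
\item In Section~\ref{sec:cross} we show that a hyperplane crosses few regions of a Macbeath packing.
\item In Section~\ref{sec:high} we refine the polar body through a tree of such regions and release differences along its edges. This handles $d\ge3$. Section~\ref{sec:plane} handles $d=2$.
\item In Section~\ref{sec:lower} we prove the lower bounds.
\end{itemize}
Together these give the following two theorems.

\begin{theorem}\label{thm:upper}
There is an efficient $(\epsilon,\delta)$-differentially private algorithm that, for every $P$ and every $\kappa\ge1$, returns with probability at least $1-\beta$ a set $\calS$ and a point $c$ such that
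\begin{equation}\label{eq:goal}
D_P(\kappa)-c\subset(1+\alpha)(\CH(\calS)-c)\qquad\text{and}\qquad\CH(\calS)\subset D_P(\kappa-\Delta).
\end{equation}
Here $\Delta=\Delta_0+\Gamma$, where $\Delta_0=O\big(\frac1\epsilon\min\{\upsilon+\log\frac1\beta,\ 2^{O(\log^*\upsilon)}\log\frac1{\beta\delta}\}\big)$ and
\[
\Gamma=\begin{cases}
O\Big(\frac1\epsilon\big(\alpha^{-(d-2)/4}\sqrt{\log\frac1\delta}+\log^2\frac1\delta\big)\Big)&\text{if }d\ge3,\ \delta>0,\\[4pt]
O\Big(\frac1\epsilon\,\alpha^{-(d-2)/4}\big(\upsilon+\log\frac1{\alpha\beta\epsilon}\big)^{3/2}\Big)&\text{if }d\ge3,\ \delta=0,\\[4pt]
O\Big(\frac1\epsilon\log\frac1{\alpha\beta}\sqrt{\log\frac1\alpha\cdot\min\{\log\frac1\alpha,\log\frac1\delta\}}\Big)&\text{if }d=2.
\end{cases}
\]
\end{theorem}

The point $c$ lies in $\CH(\calS)$ unless $\calS$ is empty, so $\calS$ is an $(\alpha,\Delta)$-kernel.

\begin{theorem}\label{thm:lower}
There are $c,C>0$, depending only on $d$, for which the following holds. Let $\alpha\le c$, $\delta\le c\epsilon$, $\upsilon\ge C\log\frac1\alpha$ and $\kappa\ge C\alpha^{-d/2}/\epsilon$. If an $(\epsilon,\delta)$-differentially private algorithm, efficient or not, returns for every $P$ an $(\alpha,\Delta)$-kernel of $D_P(\kappa)$ with probability at least $1-\beta$, then
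\[
\Delta\ge\begin{cases}
\frac c\epsilon\,\alpha^{-(d-2)/4}&\text{if }d\ge3,\ \beta\le\frac13,\\[4pt]
\frac c\epsilon\log^{3/2}\frac1\alpha\sqrt{\min\{\log\frac1\alpha,\log\frac\epsilon\delta\}}&\text{if }d=2,\ \beta\le\alpha.
\end{cases}
\]
\end{theorem}

Thus, among guarantees that hold at every depth, $\Gamma$ is optimal up to a constant factor when $d\ge3$ and $\delta>0$ is fixed. In the plane, with $\beta=\alpha$ and $\delta\le\epsilon^2$, it is optimal in $\alpha$, $\epsilon$ and $\delta$ at once. Section~\ref{sec:end} lists what is not settled.

\paragraph{Additional Works.}
We know of no earlier improvement of the kernel bounds of~\cite{GS21}. Private algorithms exist for one deep point~\cite{BMNS19,KSS20,NTY25}, the width~\cite{HS26}, the John ellipsoid~\cite{MOS26}, and floating bodies under distributional assumptions~\cite{BMZ22}. A kernel can also be obtained by approximating all halfspace counts, but then the error grows with $n$~\cite{MN12} or with $\kappa$. In particular, the relative-error mechanism of~\cite{PREM} yields a loss of $\sqrt{\kappa/\epsilon}$ times a polynomial in $\upsilon$ and logarithmic factors. That is smaller than ours at shallow depths, but the mechanism as stated enumerates the grid.

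Releasing differences along a tree goes back to continual counting~\cite{DNPR10,CSS11}, and hierarchies of Macbeath regions are a standard non-private tool~\cite{AM18}. Our pure-privacy bound for $d\ge3$ uses the input smoothing of Zou~\cite{Zou26}, which followed work of Fitzsimons~\cite{Fit26}. Our planar lower bound is a reduction to the recent bounds for continual counting~\cite{BDL26,HL26}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Geometry}

Write $D(t)=D_P(t)$, $\Box=[-1,1]^d$, and $Q^\circ=\{x:\ip xy\le1\ \forall y\in Q\}$. For $t\ge1$, the region $D(t)$ is the intersection of the hulls $\CH(P')$ over all $P'\subset P$ with $|P\setminus P'|<t$. Each of these hulls is defined by inequalities with $O(\upsilon)$-bit integer coefficients, and $D(t)$ is efficiently computable.

For an interior point $z$ of a convex body $K$, let $M_z=(K-z)\cap(z-K)$. The set $z+M_z$ is the \emph{Macbeath region} of $z$.

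\begin{fact}\label{fact:mac}
If $y\in z+tM_z$ with $t<1$, then $(1-t)M_z\subset M_y\subset(1+t)M_z$.
\end{fact}
\noindent Indeed, $v\in M_z$ if and only if $|\ip av|\le b-\ip az$ for every inequality $\ip a\cdot\le b$ valid on $K$. Moving from $z$ to $y$ multiplies each right-hand side by a factor in $[1-t,1+t]$.

\begin{theorem}[Universal barrier~\cite{NN94}]\label{thm:barrier}
The interior of a convex body $L\subset\R^k$ carries a smooth function $\phi$ with positive definite Hessian such that, at every interior point $w$, (i) $w+v\in L$ whenever $v^T\nabla^2\phi(w)v<1$, and (ii) $\ip{\nabla\phi(w)}{y-w}\le O(k)$ for all $y\in L$.
\end{theorem}

\subsection{Differential Privacy}

An algorithm $\mathcal A$ is $(\epsilon,\delta)$-DP if $\Pr[\mathcal A(P)\in O]\le e^\epsilon\Pr[\mathcal A(P')\in O]+\delta$ for all neighbors $P,P'$ and events $O$. We use basic and advanced composition, group privacy, and the Sparse Vector Technique (SVT); see~\cite{DR14}. The SVT is $\epsilon$-DP. It compares $T$ queries of sensitivity $1$ with a threshold until the first one falls below it, and with probability $1-\beta$ every comparison is correct up to $O(\log(T/\beta)/\epsilon)$. We split $\epsilon,\delta,\beta$ among a constant number of steps without comment.

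\begin{theorem}[Dagan and Kur~\cite{DK22}]\label{thm:dk}
For $s\ge1$ and $\delta>0$ there is a distribution supported on numbers of magnitude $O\big((\sqrt{s\log(1/\delta)}+\log^{3/2}(1/\delta))/\epsilon\big)$ such that adding independent samples of it to $s$ queries of sensitivity $1$ is $(\epsilon,\delta)$-DP.
\end{theorem}
\noindent This is their Theorem~1.1, with the number of queries padded to $s+O(\log^2(1/\delta))$ to meet its condition on $\delta$. The same noise protects any number of queries, provided that each pair of neighbors disagrees on at most $s$ of them.

\subsubsection{Exact Optimization of Quasi-Concave Functions}

Let $q$ be a quasi-concave function of sensitivity $1$ on $2^{O(\upsilon)}$ ordered points, whose maximum over any interval is efficiently computable. Suppose $\max q\ge t$ for a public $t$. The exponential mechanism, or {\tt RecConcave}~\cite{BNS13}, efficiently and privately finds with probability $1-\beta$ a point with $q\ge t-\Dqc$, where
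\[\Dqc=O\big(\tfrac1\epsilon\min\{\upsilon+\log\tfrac1\beta,\ 2^{O(\log^*\upsilon)}\log\tfrac1{\beta\delta}\}\big).\]
We take $\Dqc$ to be an integer. See~\cite{CLNSS23} for the best dependence on $\log^*\upsilon$.

The same holds for $q$ defined on $\R$, if $\{q\ge t-\Dqc\}$ is a closed interval whose endpoints are rationals of $b=O(\upsilon)$ bits. Cut $[-2^b,2^b]$ into closed intervals $I$ of length $2^{-2b-1}$ and optimize $I\mapsto\max_Iq$. The chosen $I$ contains at most one rational with denominator at most $2^b$. Return it if it exists, and otherwise return an endpoint of $I$. This is correct because $I$ either lies inside the target interval or contains one of its endpoints.

\section{Tools, Part 1: Rounding an Arbitrary Tukey Region}\label{sec:round}

If $\kappa\le\Delta$, we return the vertices of $[0,1]^d$. Otherwise we add Laplace noise, of magnitude at most $b=O(\log(1/\beta)/\epsilon)$ with probability $1-\beta$, to $\max_x\TD(x,P)$. If the result is below $\kappa-b$, then $D(\kappa)$ is empty and we return $\emptyset$. If not, we replace $\kappa$ by $\kappa-2b$ and charge $2b$ to $\Delta_0$. We may therefore assume $\kappa>\Delta$ and $D(\kappa)\ne\emptyset$. If a failed step leaves a later one undefined, we return $\emptyset$.

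\subsection{Private Coordinates}

\begin{claim}\label{clm:extreme}
Let $C\supset D(\kappa)$ be a public polytope and $\ell$ a public linear function, both with $O(\upsilon)$-bit coefficients. An efficient private algorithm ${\tt Extreme}(C,\ell)$ returns with probability $1-\beta$ an $O(\upsilon)$-bit point $x\in C\cap D(\kappa-\Delta_0)$ with $\ell(x)\ge\max_{D(\kappa)}\ell$, where $\Delta_0=(d+2)\Dqc+1$.
\end{claim}
\begin{proof}
Let $g_\ge(s)$ and $g_>(s)$ be the largest depth in $C\cap\{\ell\ge s\}$ and in $C\cap\{\ell>s\}$, taking $0$ for an empty set. Put $t=\kappa-\Dqc-1$ and $q=\min\{g_\ge,\,2t-g_>\}$. This function is quasi-concave and has sensitivity $1$. With $s_u=\max_{C\cap D(u)}\ell$, we have $q(s_t)\ge t$ and $\{q\ge t-\Dqc\}=[s_\kappa,s_{t-\Dqc}]$. We privately find $s$ in this interval.

The polytope $C\cap\{\ell\ge s\}$ now contains a point of depth $t-\Dqc$. Following~\cite{BMNS19}, fix the coordinates of $x$ one at a time, scoring a value by the largest depth of a completion inside this polytope. The positive superlevel sets of the score are projections of polytopes with $O(\upsilon)$-bit coefficients. So each of the $d$ steps loses at most $\Dqc$.
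\end{proof}

The next algorithm resembles the bounding-box recursion of~\cite{BH01,GS21}. The difference is that it shrinks the search domain $C$.

\begin{algorithm}[ht]
\caption{Private Rounding}\label{alg:round}
\begin{algorithmic}[1]
\STATE Set $C\gets[0,1]^d$. Let $x_0\gets{\tt Extreme}(C,\text{first coordinate})$, and move the origin to $x_0$.
\FOR{$i=1,\dots,d$}
\STATE Let $\ell_i$ be the $i$th coordinate minus a combination of $\{\ell_j:j<i,\ h_j>0\}$, chosen so that $\ell_i$ vanishes on $\{x_j:j<i,\ h_j>0\}$.
\STATE Call ${\tt Extreme}(C,\ell_i)$ and ${\tt Extreme}(C,-\ell_i)$. Let $x_i$ be the output with the larger $|\ell_i|$.
\STATE Set $h_i\gets|\ell_i(x_i)|$ and $C\gets C\cap\{|\ell_i|\le h_i\}$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:round}
Algorithm~\ref{alg:round} is private. With probability $1-\beta$ it yields $k\le d$ and affine coordinates with $O(\upsilon)$-bit coefficients in which, for $E=\R^k\times\{0\}$ and a public constant $R=2^{O(d)}\ge1$:
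\begin{enumerate}
\item[(a)] $D(\kappa)\subset E\cap R\Box$;
\item[(b)] $0,\pm e_1,\dots,\pm e_k\in D(\kappa-\Delta_0)$;
\item[(c)] the hull of any set of grid points is defined by inequalities $\ip ax\le b$, each of which has $b=0$ or $\max_{i>k}|a_i|\le|b|$.
\end{enumerate}
\end{theorem}
\begin{proof}
There are $2d+1$ private calls, so bit lengths stay $O(\upsilon)$. By Claim~\ref{clm:extreme}, $|\ell_i|\le h_i$ on $D(\kappa)$, so $D(\kappa)\subset C$ throughout. On the indices with $h_i>0$, the matrix $(\ell_j(x_i))$ is triangular with nonzero diagonal. Hence Step~3 is well defined. The $\ell_i$ are linearly independent by construction.

Use the $\ell_i$ as coordinates. List first the $k$ indices with $h_i>0$, and divide those coordinates by $\ell_i(x_i)$. Then $D(\kappa)\subset E\cap\Box$. Each $x_i$ was chosen inside the earlier slabs. So the $k$ points with $h_i>0$ lie in $E$ and form a unit triangular matrix with entries in $[-1,1]$. Its inverse has entries of size at most $2^k$. The simplex spanned by these points and $x_0$ therefore contains its centroid shifted by $\pm2^{-O(d)}e_i$, for each $i\le k$. This simplex lies in $D(\kappa-\Delta_0)$. Moving the origin to the centroid and rescaling gives (a) and (b).

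Hulls of grid points are now defined by integer inequalities with coefficients at most some public $W=2^{O(\upsilon)}$. Multiplying the last $d-k$ coordinates by $W$ gives (c) and preserves (a) and (b).
\end{proof}

\subsection{From a Polar Hull to a Kernel}

From here on we use these coordinates. Define
\[F(y)=|\{p\in P:\ip py\ge1\}|,\qquad Y=D(\kappa)^\circ,\qquad r=1/(dR).\]
Then $r\Box\subset Y$, and $F(y)<\kappa$ implies $y\in Y$. A data point $p$ contributes to $F$ the indicator of a halfspace. We denote its boundary by $p^*$ (which is empty if $p=0$).

Let $\gamma$ be the largest power of $2$ not exceeding $\alpha r/100$, and set
\[Z=\gamma\Z^d\cap\Box,\qquad G=\tfrac\gamma2\Box,\qquad m(z)=\min_{y\in z+G}F(y),\qquad\hat Y=Y+2G.\]
The set $Z$ has $O(\alpha^{-d})$ points, and each $m(z)$ can be computed from the arrangement of the hyperplanes $p^*$. Call a polytope $Q'$ a \emph{$\Gamma$-hull} if
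\[\{z\in Z:m(z)<\kappa-\Gamma\}\subset Q'\subset(1+\tfrac\alpha2)\hat Y.\]

\begin{proposition}\label{pro:polar}
Let $Q'$ be a $\Gamma$-hull, let $Q=\CH(Q'\cup r\Box)+G$, and let $\calS$ be the vertex set of $Q^\circ\cap E$. Then~\eqref{eq:goal} holds with $c=0$ and $\Delta=\Delta_0+\Gamma$.
\end{proposition}
\begin{proof}
Since $2G\subset\frac\alpha{100}Y$, we have $Q\subset(1+\alpha)Y$. With (a), this gives $D(\kappa)\subset(1+\alpha)(Q^\circ\cap E)$.

Let $t=\kappa-\Delta$ and $x\in E\setminus D(t)$. There is $P'\subset P$ with $|P\setminus P'|<t$ and $x\notin\CH(P')$, so $x$ violates one of the inequalities $\ip a\cdot\le b$ given by (c). Since $\CH(P')\supset D(t)$, property (b) gives $b\ge0$ and $|a_i|\le b$ for $i\le k$. If $b=0$, then $a$ vanishes on $E$ and $x$ does not violate the inequality. So $b>0$, and $\|a\|_\infty\le b$ by (c).

Choose $b<b'<\ip ax$ and put $y=a/b'$. Then $y\in\Box$ and $F(y)<t$. The point of $Z$ nearest to $y$ thus lies in $Q'$, so $y\in Q$. As $\ip xy>1$, we get $x\notin Q^\circ$.
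\end{proof}

It remains to find a $\Gamma$-hull privately.

\section{Tools, Part 2: Macbeath Regions Crossed by a Hyperplane}\label{sec:cross}

Counting bounds of the following kind are known for Macbeath packings~\cite{AFM17}. We give a short proof of the form we need, which assumes no fatness.

\begin{lemma}\label{lem:integral}
Let $k\ge2$, let $L\subset\R^k$ be a convex body of diameter $O(1)$, and let $L_t$ be the set of its points at distance at least $t$ from $\partial L$. Then $\int_{L_t}dw/\vol(M_w)=O(t^{-(k-1)/2})$.
\end{lemma}
\begin{proof}
Take $\phi$ from Theorem~\ref{thm:barrier}. The ellipsoid in (i) is symmetric, so it lies in $M_w$. Hence $1/\vol(M_w)=O(\sqrt{\det\nabla^2\phi(w)})$. The shell $T=L_u\setminus L_{2u}$ has volume $O(u)$, because $L$ has bounded surface area. By (ii), $\|\nabla\phi\|=O(1/u)$ on $T$. Since $\nabla\phi$ is injective, $\int_T\det\nabla^2\phi=\vol(\nabla\phi(T))=O(u^{-k})$. By Cauchy--Schwarz, $T$ contributes $O(\sqrt{u\cdot u^{-k}})$. Now sum over $u=t,2t,4t,\dots$
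\end{proof}

Fix $\lambda=1/13$.

\begin{lemma}\label{lem:cross}
Let $d\ge3$ and let $K\subset2\Box$ be a convex body. Consider interior points $z$ with $M_z\supset t\Box$ such that the sets $z+\frac\lambda3M_z$ are pairwise disjoint. Then any hyperplane $h$ meets $O(t^{-(d-2)/2})$ of the sets $z+\frac12M_z$.
\end{lemma}
\begin{proof}
Let $h_0$ be the translate of $h$ through the origin. For each set that $h$ meets, pick $w_z\in h\cap(z+\frac12M_z)$ and let $U_z=w_z+\frac14(M_z\cap h_0)$. For $w\in U_z$, Fact~\ref{fact:mac} gives $\frac14M_z\subset M_w\subset\frac74M_z$. So $U_z\subset L_{t/4}$, where $L=K\cap h$, and
\[\int_{U_z}\frac{dw}{\vol_{d-1}(M_w\cap h_0)}\ge7^{-(d-1)}.\]
Moreover, if $w\in U_z$, then $z+\frac\lambda3M_z$ lies in $w+4M_w$ and has volume $\Omega(\vol M_w)$. By disjointness, each $w$ lies in $O(1)$ of the sets $U_z$. Finally, $M_w\cap h_0$ is the set $M_w$ of the body $L$. Apply Lemma~\ref{lem:integral} with $k=d-1$.
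\end{proof}

\section{Private Approximation of a Kernel in Dimension Three and Up}\label{sec:high}

\subsection{Refining the Polar Body}

Algorithm~\ref{alg:refine} halves its error at each level. It reads the data only when it labels cells. A label is \emph{correct} if a light cell meets $\hat Y$, or if a heavy cell $C$ has $m(C):=\min_{z\in C}m(z)\ge\kappa-\Gamma$.

\begin{algorithm}[ht]
\caption{Refinement}\label{alg:refine}
\begin{algorithmic}[1]
\STATE Set $Q_0=\Box$, $\eta_j=2^{-j}/r$ and $\theta_j=\min\{\eta_j,1\}$. Let $J$ be least with $\eta_J\le\alpha/2$.
\FOR{$j=0,\dots,J-1$}
\STATE Let $K_j=(1+\theta_j)Q_j$, and write $M^j_z$ for the sets $M_z$ of $K_j$.
\STATE While some $z\in Z\cap Q_j$ is unassigned, form a \emph{cell} with \emph{center} $z$ from all unassigned points of $Z\cap Q_j$ in $z+\lambda M_z^j$. If $j\ge1$, its \emph{parent} is the level-$(j-1)$ cell containing $z$.
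\STATE Label each cell \emph{light} or \emph{heavy}.
\STATE Let $Q_{j+1}$ be the convex hull of $\frac{1+\eta_{j+1}}{1+\eta_j}Q_j$ and the light cells.
\ENDFOR
\RETURN $Q_J$
\end{algorithmic}
\end{algorithm}

We have $Q_{j+1}\subset Q_j$, so parents exist. Also $J=O(\log\frac1\alpha)$, and each $Q_j$ is the hull of at most $(J+1)|Z|$ scaled points of $Z$. The algorithm is therefore efficient.

\begin{claim}\label{clm:correct}
If all labels are correct, then $Q_J$ is a $\Gamma$-hull.
\end{claim}
\begin{proof}
A point with $m(z)<\kappa-\Gamma$ lies in a light cell at every level, so it lies in $Q_J$. We show by induction that $Q_j\subset(1+\eta_j)\hat Y$. This holds for $j=0$ since $r\Box\subset Y$.

Assume it for $j$. Then $K_j\subset(1+3\eta_j)\hat Y$. Let $C$ be a light cell with center $z$, and take $w\in C\cap\hat Y$. For $y\in C$, Fact~\ref{fact:mac} gives
\[y-w\in2\lambda M_z^j\subset\tfrac{2\lambda}{1-\lambda}M_w^j=\tfrac16M^j_w\subset\tfrac16(K_j-w).\]
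Hence $y\in\frac56w+\frac16K_j\subset(1+\eta_{j+1})\hat Y$. The scaled copy of $Q_j$ also lies in $(1+\eta_{j+1})\hat Y$.
\end{proof}

Let $C^-$ denote the parent of $C$. Say that a point $p$ \emph{affects} $C$ if $C$ is at level $0$, or if the indicator of $\ip py\ge1$ is not constant on $(C\cup C^-)+2G$.

\begin{claim}\label{clm:local}
Whatever the labels are, any $p$ affects at most $s_j=O(\eta_j^{-(d-2)/2})$ cells of level $j$.
\end{claim}
\begin{proof}
If $z'$ is a later center than $z$ at the same level, then $z'\notin z+\lambda M_z^j$. If $z+\frac\lambda3M_z^j$ and $z'+\frac\lambda3M^j_{z'}$ met, Fact~\ref{fact:mac} would give $z'-z\in\frac{2\lambda}{3-\lambda}M_z^j\subset\lambda M_z^j$. So these sets are disjoint. Next, $Q_j\supset\frac r2\Box$, so for $z\in Q_j$ and $j<J$,
\begin{equation}\label{eq:ball}
M_z^j\supset\tfrac{\theta_jr}2\Box\supset\tfrac{\alpha r}4\Box\supset50G.
\end{equation}
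In particular, level $0$ has $O(1)$ cells.

Let $C'$ be a cell of level $j+1$ with center $z'$, whose parent $C$ has center $z$. We have
\[K_{j+1}\subset K_j\subset(1+\theta_j)^2Q_{j+1}\subset(1+3\theta_j)Q_{j+1}.\]
Since $z'\in Q_{j+1}$, it follows that $\frac56z'+\frac16K_j\subset(1+\frac{\theta_j}2)Q_{j+1}\subset K_{j+1}$. Thus $\frac16M^j_{z'}\subset M^{j+1}_{z'}\subset M^j_{z'}$, and by Fact~\ref{fact:mac},
\[\tfrac{1-\lambda}6M_z^j\subset M_{z'}^{j+1}\subset(1+\lambda)M_z^j.\]
This has two consequences. First, the disjoint sets $z'+\frac\lambda3M^{j+1}_{z'}$ lie in $z+M_z^j$ and have comparable volume, so $C$ has $O(1)$ children. Second, by~\eqref{eq:ball},
\[(C\cup C')+2G\subset z+\big(\lambda(2+\lambda)+\tfrac1{25}\big)M_z^j\subset z+\tfrac12M_z^j.\]
So $p$ affects $C'$ only if $p^*$ meets $z+\frac12M^j_z$. Lemma~\ref{lem:cross}, with $t=\theta_jr/2\ge r^2\eta_j/2$, bounds the number of such $z$.
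\end{proof}

\subsection{Labeling Under Approximate Privacy}

At level $j$, release $m(C)-m(C^-)$ plus noise for every cell, dropping the second term at level $0$. Let $\tilde m(C)$ be the sum of the released values of $C$ and its ancestors. Label $C$ light if $\tilde m(C)<\kappa-\Gamma/2$. With $i=J-j$, use the noise of Theorem~\ref{thm:dk} for $s_j$ queries and privacy parameters $(\epsilon/2i^2,\ \delta/2i^2)$.

\begin{theorem}\label{thm:approx}
This procedure is $(\epsilon,\delta)$-DP. It always returns a $\Gamma$-hull with $\Gamma$ as in the first case of Theorem~\ref{thm:upper}.
\end{theorem}
\begin{proof}
Adding $p$ raises each $m(C)$ by $0$ or $1$, so each query has sensitivity $1$. If $p$ does not affect $C$, it raises $m(C)$ and $m(C^-)$ by the same amount. Given the earlier levels, at most $s_j$ queries of level $j$ therefore change. Privacy follows from Theorem~\ref{thm:dk} and basic composition.

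Since $\eta_j>2^i\alpha/4$, we have $s_j=O((2^i\alpha)^{-(d-2)/2})$. The sum defining $\tilde m(C)$ telescopes, so
\begin{align*}
|\tilde m(C)-m(C)|&\le\sum_{i=1}^JO\Big(\tfrac{i^2}\epsilon\Big(\sqrt{s_{J-i}\log\tfrac{2i^2}\delta}+\log^{3/2}\tfrac{2i^2}\delta\Big)\Big)\\
&=O\Big(\tfrac1\epsilon\Big(\alpha^{-(d-2)/4}\sqrt{\log\tfrac1\delta}+J^4\log^{3/2}\tfrac1\delta\Big)\Big).
\end{align*}
By Young's inequality, $J^4\log^{3/2}\frac1\delta\le J^{16}+\log^2\frac1\delta$, and $J^{16}=O(\alpha^{-1/4})$. Take $\Gamma/2$ to be the resulting bound. A heavy cell then has $m(C)\ge\kappa-\Gamma$. A light cell has $m(C)<\kappa$, so it meets $Y+G\subset\hat Y$. Apply Claim~\ref{clm:correct}.
\end{proof}

\paragraph{Comment.}
With Gaussian noise, the same proof gives $\Gamma=O\big(\frac1\epsilon\alpha^{-(d-2)/4}\sqrt{\log\frac1\delta\log\frac1{\alpha\beta}}\big)$ with probability $1-\beta$. This is preferable when $\delta$ is very small.

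\subsection{Labeling Under Pure Privacy}

Basic composition would double the exponent. We avoid this with the smoothing principle of Zou~\cite{Zou26}, which we restate for integer weights and prove for completeness.

\begin{lemma}[after~\cite{Zou26}]\label{lem:smooth}
Let $X$ be finite. Suppose an algorithm with input $w\in\Z^X$ has positive output density $\pi_w$, and $\pi_{w+e_p}\pi_{w-e_p}\ge e^{-\rho}\pi_w^2$ for all $w$ and $p\in X$. Let $q=\beta\epsilon/(2|X|)$, and draw independent integers $\xi_p$ with $\Pr[\xi_p=l]\propto\mathbf 1[l=0]+qe^{-\epsilon|l|}$. If $\rho\le\epsilon^2/(2+\ln\frac1{q\epsilon})$, then running the algorithm on $w+\xi$ is $4\epsilon$-DP. Also, $\xi=0$ with probability at least $1-\beta$.
\end{lemma}
\begin{proof}
The last statement is a union bound. Fix $p$ and an output. Let $h(l)$ be the density of that output given $\xi_p=l$, averaged over the other coordinates of $\xi$. By Cauchy--Schwarz, $h(l+1)h(l-1)\ge e^{-\rho}h(l)^2$. On input $w+ae_p$, the final density is proportional to
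\[g(a)=h(a)+q\sum_le^{-\epsilon|l-a|}h(l).\]
Suppose $h(1)>e^{3\epsilon}h(0)$. Then $h(l+1)\ge e^{2\epsilon}h(l)$ for $0\le l\le T=\lfloor\epsilon/\rho\rfloor$, so
\[g(0)\ge qe^{-\epsilon(T+1)}h(T+1)\ge qe^{\epsilon(T-1)}h(1)\ge h(1)/\epsilon.\]
So in every case $h(1)\le e^{3\epsilon}h(0)+\epsilon g(0)$. The sum in $g$ changes by a factor at most $e^\epsilon$. Hence $g(1)\le(e^{3\epsilon}+\epsilon)g(0)\le e^{4\epsilon}g(0)$. The reverse inequality is symmetric.
\end{proof}

For integer weights $w$ on $X=\G^d$, let $F_w(y)=\sum_pw_p\mathbf 1[\ip py\ge1]$. Put $\tau_j=\tau/(J-j)^2$. For each cell $C$ of level $j$:
\begin{enumerate}
\item Release a point $y_C\in C+2G$, drawn with density proportional to $\exp(-F_w(y)/\tau_j)$.
\item Release $F_w(y_C)-F_w(y_{C^-})+N(0,\tau_j^2)$, dropping the second term at level $0$.
\end{enumerate}
Define $\tilde m(C)$ as before, and label $C$ light if $\tilde m(C)<\kappa-\Gamma/3$. Run this on the histogram of $P$ plus $\xi$.

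\begin{theorem}\label{thm:pure}
For a suitable $\tau$, this procedure is efficient and $4\epsilon$-DP. With probability $1-3\beta$ it returns a $\Gamma$-hull with $\Gamma$ as in the second case of Theorem~\ref{thm:upper}.
\end{theorem}
\begin{proof}
Fix a transcript, which fixes all the cells. Its log-density is a sum of two terms per cell. Regard them as functions of a real variable $w_p$. If $p$ does not affect $C$, both terms are constant. Otherwise each has second derivative at least $-1/\tau_j^2$. (For the first term, this derivative is minus the variance of an indicator, divided by $\tau_j^2$.) By Claim~\ref{clm:local}, the hypothesis of Lemma~\ref{lem:smooth} holds with
\[\rho=2\sum_js_j/\tau_j^2=O(\alpha^{-(d-2)/2}/\tau^2).\]
So some $\tau=O\big(\frac1\epsilon\alpha^{-(d-2)/4}\sqrt{\upsilon+\log(1/\beta\epsilon)}\big)$ gives privacy.

Now assume $\xi=0$. Let $y^*\in z+G$, with $z\in C$, attain $m(C)$. The points of $z+2G$ that satisfy $\ip py<1$ for every $p\in P$ with $\ip p{y^*}<1$ have $F\le m(C)$. They include a neighborhood of $y^*$. Their closure is thus a full-dimensional polytope with coefficients of $O(\upsilon+\log\frac1\alpha)$ bits, and it has volume at least $2^{-O(\upsilon+\log(1/\alpha))}$. Hence, with probability $1-\beta$, all cells satisfy
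\[F(y_C)\le m(C)+O\big(\tau(\upsilon+\log\tfrac1{\alpha\beta})\big).\]
With probability $1-\beta$, every Gaussian at level $j$ has size $O(\tau_j\sqrt{\log(1/\alpha\beta)})$. Then $|\tilde m(C)-F(y_C)|=O(\tau\sqrt{\log(1/\alpha\beta)})$. Let $\Gamma/3$ bound both errors. A light cell has $y_C\in Y$, so it meets $\hat Y$. A heavy cell has $m(C)\ge\kappa-\Gamma$. Apply Claim~\ref{clm:correct}.

For efficiency, draw the size of the support of $\xi$ first. It is binomial with mean less than $1$. The function $F_w$ is constant on the faces of the arrangement of the hyperplanes $p^*$ with $w_p\ne0$. So $y_C$ can be sampled by triangulating this arrangement inside $C+2G$.
\end{proof}

\section{Private Approximation of a Kernel in the Plane}\label{sec:plane}

For $d=2$ we privatize the sandwich algorithm for convex curves~\cite{Rote92}. The recursion is similar in spirit to the quantile algorithm of~\cite{KSS22}.

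We maintain a set $W\subset Z$ of \emph{survivors} and a set of directions. Each direction $u$ has a \emph{selected} point $v_u$ that maximizes $\ip u\cdot$ over $W$, and an estimate $\tilde m_u$ of $m(v_u)$. The supporting lines of $W$ in these directions bound a convex polygon $O$. It is the union of $\CH(\{v_u\})$ and one triangle for each pair of consecutive directions $u,u'$. This triangle has \emph{base} $v_uv_{u'}$, and its two \emph{legs} lie on the two supporting lines. Call it \emph{active} if its height over the base exceeds $2\gamma$.

A \emph{scan} in direction $u$ visits given survivors in decreasing order of $\ip u\cdot$. It runs an $\epsilon_0$-DP SVT with threshold $\kappa-\Gamma/2$, and deletes points until it reaches one that falls below the threshold or is already selected. That point becomes $v_u$. Its query value plus Laplace noise of scale $1/\epsilon_0$ becomes $\tilde m_u$.

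\begin{algorithm}[ht]
\caption{Private Sandwich}\label{alg:plane}
\begin{algorithmic}[1]
\STATE Set $W\gets Z$ and mark the origin as selected. Scan $W$ in the directions $\pm e_1,\pm e_2$, with queries $m(z)$.
\WHILE{there is an active triangle}
\STATE For each active triangle, with base $v_uv_{u'}$, scan its survivors in the direction of the outer normal of the base, with queries $m(z)-m(v_u)+\tilde m_u$.
\ENDWHILE
\RETURN $\CH(W)$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:plane}
For a suitable $\epsilon_0$, Algorithm~\ref{alg:plane} is efficient and $(\epsilon,\delta)$-DP. With probability $1-\beta$ it returns a $\Gamma$-hull with $\Gamma$ as in the third case of Theorem~\ref{thm:upper}.
\end{theorem}
\begin{proof}
All survivors beyond a base lie in its triangle, so scans preserve the maximizing property. A scan that stops at relative height $t$ replaces a triangle by two whose total area is $t(1-t)\le\frac14$ times its area. An active triangle has area more than $\gamma^2$. So there are $J=O(\log\frac1\alpha)$ rounds. Consecutive directions differ by at most $\pi/2$, so each apex angle is at least $\pi/2$. Hence the width of a triangle equals its height, and the triangle lies within that distance of its base.

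Fix neighbors that differ in $p$. The queries of a triangle change only if it meets the strip $p^*+G$, whose width is at most $\sqrt2\gamma$. Widen the strip slightly, keeping its width below $2\gamma$, so that its two boundary lines avoid all vertices of triangles. An active triangle does not fit inside the strip. If it meets the strip, then a boundary line crosses one of its legs. The legs lie on $\partial O$ and share only endpoints, and each boundary line meets $\partial O$ at most twice. So at most four triangles per round have different queries.

Thus, along any transcript, all but $O(J)$ scans have the same conditional distribution on both inputs. Which scans these are is determined by the past, and each scan is $2\epsilon_0$-DP. Basic or advanced composition gives privacy with $\epsilon_0=\Theta\big(\epsilon/\min\{J,\sqrt{J\log(1/\delta)}\}\big)$.

Assign the Laplace variables in advance to the four initial scans and to the nodes of four complete binary trees of depth $J$. The error of an estimate is a sum of one initial variable and some variables on one path. By a Chernoff bound, the absolute values on every path sum to $O(\log(1/\alpha\beta)/\epsilon_0)$ with probability $1-\beta/2$. The SVT errors have the same order. Let $\Gamma/2$ bound the total. Then every deleted point has $m\ge\kappa-\Gamma$. Every selected point is the origin or has $m<\kappa$, so it lies in $\hat Y$. At the end, all survivors are within $2\gamma$ of $\CH(\{v_u\})$. Therefore $\CH(W)\subset\hat Y+2\gamma\Box\subset(1+\frac\alpha2)\hat Y$.
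\end{proof}

Theorem~\ref{thm:upper} follows from Theorem~\ref{thm:round}, Proposition~\ref{pro:polar}, and Theorems~\ref{thm:approx}, \ref{thm:pure} and~\ref{thm:plane}.

\section{Lower Bounds}\label{sec:lower}

\subsection{From a Kernel to Threshold Queries}

Let $d'=d-1$ and $V=\{1,\dots,L\}^{d'}$. A \emph{range} is the intersection of $V$ with a halfspace. In the \emph{threshold problem}, the input is a multiset of at most $M$ ranges, and an integer $1\le\theta\le M$ is public. Let $f(v)$ count the input ranges that contain $v$. The goal is to output $\sigma\in\{\pm1\}^V$ with $\sigma_v=1$ whenever $f(v)\ge\theta$, and $\sigma_v=-1$ whenever $f(v)<\theta-\Delta$.

\begin{lemma}\label{lem:embed}
Suppose $\alpha\le1/(20d(L+1)^2)$, $\Delta\le M$, $\kappa\ge CLM$ and $\upsilon\ge C\log L$, for a large constant $C$. An algorithm for $(\alpha,\Delta)$-kernels at depth $\kappa$ solves the threshold problem with the same privacy and success probability.
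\end{lemma}
\begin{proof}
By Cramer's rule, each range has the form $\{v:\ip av\ge b\}$ with integer $a,b$ such that $\|a\|_1,|b|\le B=L^{O(1)}$ and $|\ip av-b|\ge1$ on $V$. Let $\omega=1/(8B)$, $\Lambda=8Bd(L+2)^2$ and $\kappa_0=Md'(L+1)$. Write points of $\R^d$ as $(\xi,\zeta)\in\R^{d'}\times\R$. The \emph{far point} of the inequality $\ip av\ge b$ is $\Lambda(a,-2b)$. The dataset consists of:
\begin{itemize}
\item the far point of each input range;
\item a \emph{frame}: $\kappa$ copies of $(u,-\|u\|^2)$ for each $u\in\{0,\dots,L+1\}^{d'}$;
\item a \emph{comb}: for each $i\le d'$ and $l\in\{0,\dots,L\}$, $M$ copies of the far points of $v_i\ge l+\omega$ and of $-v_i\ge-(l+1-\omega)$;
\item an \emph{apex}: $\kappa-\kappa_0-\theta$ copies of $(0,2\Lambda)$.
\end{itemize}
Neighboring inputs give neighboring datasets. All coordinates are integers of size $L^{O(1)}$, so a fixed affine map places the dataset in $\G^d$.

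Let $H(w,t)=\{\zeta+2\ip w\xi\ge\|w\|^2+t\}$, and suppose $w\in[0,L+1]^{d'}$ and $|t|\le d$. Then $H(w,t)$ contains the apex. It contains the far point of $\ip av\ge b$ exactly when $\ip aw-b\ge(\|w\|^2+t)/(2\Lambda)$, and this right-hand side has size at most $\omega/2$. Consequently:
\begin{itemize}
\item It contains at least $\kappa_0$ comb points, and exactly $\kappa_0$ if $w\in V$.
\item It contains at least $\kappa_0+M$ comb points if some $w_i$ is at distance at least $2\omega$ from $\Z$.
\item It contains exactly $f(v)$ input points if $v\in V$ and $\|w-v\|_\infty<2\omega$.
\end{itemize}

Suppose $f(v)<\theta-\Delta$. The halfspace $H(v,\frac14)$ misses the frame, so it holds $\kappa-\theta+f(v)<\kappa-\Delta$ points. It is therefore disjoint from $D(\kappa-\Delta)$.

Suppose $f(v)\ge\theta$. We show that $x_v=(v,\frac12-\|v\|^2)$ lies in $D(\kappa)$. It suffices to consider a closed halfspace that contains $x_v$ and misses the frame. Since $x_v$ lies directly above a frame point, this halfspace is some $H(w,t)$, and
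\[-\|u-w\|^2<t\le\tfrac12-\|v-w\|^2\qquad\text{for all }u\in\{0,\dots,L+1\}^{d'}.\]
Taking $u=v\pm e_i$ gives $\|w-v\|_\infty<\frac34$, and then $u=v$ gives $|t|\le d$. If $\|w-v\|_\infty<2\omega$, the halfspace holds at least $\kappa-\theta+f(v)$ points. Otherwise it holds at least $\kappa-\theta+M$ points. Both numbers are at least $\kappa$.

Definition~\ref{def:kernel} allows translations, so we read off $\sigma_v$ from the functional
\[\mu_v(K)=\max_K(\zeta+2\ip v\xi)-\min_K\zeta-2\sum_iv_i\min_K\xi_i.\]
It is translation invariant, monotone and positively homogeneous. Let $h=d'(L+1)^2$. The open halfspaces $\{\xi_i<0\}$ and $\{\zeta<-h\}$ miss the frame and the apex. They hold at most $2\kappa_0+M<\kappa-\Delta$ points, so they miss $D(\kappa-\Delta)$. The frame lies in $D(\kappa)$ and touches their boundaries. Hence
\begin{align*}
f(v)\ge\theta&\ \Longrightarrow\ \mu_v(\CH(\calS))\ge(1-\alpha)(\|v\|^2+h+\tfrac12),\\
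f(v)<\theta-\Delta&\ \Longrightarrow\ \mu_v(\CH(\calS))\le(1+\alpha)(\|v\|^2+h+\tfrac14).
\end{align*}
By the assumption on $\alpha$, the first bound exceeds the second.
\end{proof}

Below we take $L=\Theta(\alpha^{-1/2})$ and $M=\Theta(L^{d'}/\epsilon)$, so the hypotheses on $\kappa$ and $\upsilon$ follow from those of Theorem~\ref{thm:lower}. If $\Delta>M$ there is nothing to prove.

\subsection{Dimension Three and Up}

We use finite differences of parallel halfspaces, a device from geometric discrepancy~\cite{CMS95}, with a correlation argument in the style of tracing attacks~\cite{DSSUV15}. Let $N=L^{d'}$ and
\[\psi=\sum_{i=0}^d(-1)^i\tbinom di\mathbf 1_{[i,i+1)}=\sum_{i=0}^{d+1}c_i\mathbf 1_{[i,\infty)},\qquad c_i=(-1)^i\tbinom{d+1}i.\]
Let $A$ be a random $V\times N$ matrix with independent columns $A_j(v)=\psi(\ip{a_j}v-b_j)$. Here $a_j$ is uniform on the unit sphere of $\R^{d'}$ and $b_j$ is uniform on $[-2dL,2dL]$. Thus $A_j=\sum_ic_i\mathbf 1_{R_{ji}}$ for ranges $R_{ji}$.

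\begin{claim}\label{clm:matrix}
We have $\E A_j(v)^2=\Theta(1/L)$ and $\E\|A^TA\|_F^2=O(N^3/L^2)$.
\end{claim}
\begin{proof}
Let $\Sigma=\E A_1A_1^T$ and $\Psi(t)=\int\psi(s)\psi(s+t)\,ds$. Integrating over $b_1$ gives
\[\Sigma_{vv'}=\tfrac1{4dL}\,\E\Psi(\ip{a_1}{v-v'}),\]
which proves the first statement. The function $\Psi$ is supported on $[-d-1,d+1]$. Like $\psi$, it is orthogonal to all polynomials of degree less than $d$. For $u\ne0$, the density of $\ip{a_1}u$ is $g(t/\|u\|)/\|u\|$, where $g(s)\propto(1-s^2)^{(d'-3)/2}$ is smooth on $[-\frac12,\frac12]$. Taylor's theorem gives $|\Sigma_{vv'}|=O(L^{-1}(1+\|v-v'\|)^{-d-1})$, so $\|\Sigma\|_F^2=O(N/L^2)$.

A slab of width $d+1$ holds $O(N/L)$ points of $V$, so $\|A_1\|^2=O(N/L)$. Finally, $\E\|A^TA\|_F^2=N\,\E\|A_1\|^4+N(N-1)\|\Sigma\|_F^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower} for $d\ge3$]
Let $q\le\frac12$ be a small constant. Draw independent $x_1,\dots,x_N$, each equal to $\pm1$ with probability $q/2$ each and to $0$ otherwise. Let $k=\lceil1/\epsilon\rceil$ and $c^*=2^{d+1}$. For all $j$ and $i$, the input has $k(c^*+x_jc_i)$ copies of $R_{ji}$ and $kc^*$ copies of its complement. Then $f=\theta+kAx$, where $\theta=kc^*N(d+2)$, and we take $M=3\theta$. Let $\sigma$ be the output from Lemma~\ref{lem:embed}. The constants hidden below do not depend on $q$.

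\emph{Accuracy.} On success, $\ip\sigma{Ax}\ge\|Ax\|_1-2N\Delta/k$. On failure, $\ip\sigma{Ax}\ge-\|Ax\|_1$. Each $(Ax)_v$ is a sum of independent bounded symmetric variables, of total variance $\Theta(qN/L)$. This is at least $1$ for large $L$, since $d'\ge2$. Comparing second and fourth moments gives $\E|(Ax)_v|=\Omega(\sqrt{qN/L})$. As success has probability at least $\frac23$ on every input,
\begin{equation}\label{eq:signal}
\E\ip\sigma{Ax}\ge\Omega\big(N\sqrt{qN/L}\big)-2N\Delta/k.
\end{equation}

\emph{Privacy.} Fix $A$ and let $\hat x=\E[x\mid\sigma]$. Changing $x_j$ from $0$ to $\pm1$ adds or removes $kc^*=O(1/\epsilon)$ ranges in total. Since $|\hat x_j|\le1$, group privacy gives
\[\E\big[|\hat x_j|\ \big|\ x_j\ne0\big]\le O(1)\cdot\E\big[|\hat x_j|\ \big|\ x_j=0\big]+O(\delta/\epsilon).\]
The expectation on the right is at most $\E|\hat x_j|/(1-q)\le2q$. Hence $\E\hat x_j^2=\E x_j\hat x_j\le q\chi$, where $\chi=O(q+\delta/\epsilon)$.

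The matrix $\hat\Sigma=\E\hat x\hat x^T$ satisfies $0\preceq\hat\Sigma\preceq qI$ by Jensen's inequality. So $\|\hat\Sigma\|_F^2\le q\operatorname{tr}\hat\Sigma\le q^2\chi N$. By Cauchy--Schwarz,
\[\E\ip\sigma{Ax}=\E\ip\sigma{A\hat x}\le\sqrt{N\operatorname{tr}(A^TA\,\hat\Sigma)}\le\sqrt{N\,\|A^TA\|_F\;q\sqrt{\chi N}}.\]
Averaging over $A$ with Claim~\ref{clm:matrix} gives $\E\ip\sigma{Ax}=O\big(\chi^{1/4}N\sqrt{qN/L}\big)$.

If $q$ and $\delta/\epsilon$ are below suitable constants, this is at most half of the first term in~\eqref{eq:signal}. With $q$ so fixed, $\Delta=\Omega(k\sqrt{N/L})=\Omega(\alpha^{-(d-2)/4}/\epsilon)$.
\end{proof}

\subsection{The Plane}

\begin{theorem}[Harrison and Leeman~\cite{HL26}, Theorem 1 with $\epsilon=1$; see also~\cite{BDL26}]\label{thm:hl}
Let $\delta'\le\frac14$ and let $T$ be large. Every $(1,\delta')$-DP algorithm that sees all of $x\in\{0,1\}^T$ and estimates its prefix sums has, on some input, expected maximum error $\Omega\big(\log^{3/2}T\sqrt{\min\{\log T,\log(1/\delta')\}}\big)$.
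\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:lower} for $d=2$]
Let $L=T(T+1)$ with $T=\Theta(\alpha^{-1/4})$, and let $k=\lfloor1/\epsilon\rfloor$. Identify $V$ with the pairs $(t,l)$, where $1\le t\le T$ and $0\le l\le T$, in lexicographic order. For each $t$ with $x_t=1$, include $k$ copies of the range $\{v\ge(t,0)\}$. The function $(t,l)\mapsto-kl$ has total variation $O(kL)$. So we can add $O(kL)$ public half-lines whose count at $(t,l)$ is $\theta-kl$, for some $\theta\ge1$. Then $f(t,l)=\theta+k(S_t-l)$, where $S_t=x_1+\dots+x_t$.

Estimate $S_t$ by the largest $l$ with $\sigma_{(t,l)}=1$, or by $0$ if there is none. On success the error is at most $\Delta/k$, and it is always at most $T$. The expected maximum error is thus at most $\Delta/k+\beta T\le\Delta/k+1$. By group privacy, the estimates are $(1,ek\delta)$-DP. Apply Theorem~\ref{thm:hl}.
\end{proof}

\section{Conclusions, Applications and Open Problems}\label{sec:end}

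The full algorithm rounds the region (Algorithm~\ref{alg:round}), finds a $\Gamma$-hull (Algorithm~\ref{alg:refine} or~\ref{alg:plane}), and takes its polar (Proposition~\ref{pro:polar}). It needs no search for a good depth and no lower bound on $n$. Since $D_P(\kappa)\ne\emptyset$ for $\kappa\le n/(d+1)$, a nontrivial kernel is available once $n$ exceeds a constant multiple of $\Delta$. The theorem of~\cite{GS21} requires a further factor of $\upsilon$.

\paragraph{Applications.}
Let $\mu$ be a functional on convex sets that is monotone, translation invariant and homogeneous of degree $k$. By~\eqref{eq:goal},
\[(1+\alpha)^{-k}\mu(D_P(\kappa))\le\mu(\CH(\calS))\le\mu(D_P(\kappa-\Delta)).\]
One private output therefore gives, at any prescribed depth, the diameter, width, volume and surface area, and the sizes of the smallest enclosing ball, box and ellipsoid.

\paragraph{Open Problems.}
For $d\ge3$ our bounds agree in $\alpha$ and $\epsilon$, but we do not determine the dependence on $\delta$. Under pure privacy, a factor $(\upsilon+\log\frac1{\alpha\beta\epsilon})^{3/2}$ separates them. We have not optimized $\Delta_0$ or the dependence on $d$.

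Theorem~\ref{thm:lower} concerns a prescribed depth $\kappa=\Omega(\alpha^{-d/2}/\epsilon)$. It does not apply to an algorithm that may choose a shallow depth, where~\cite{PREM} shows that a smaller loss is possible if running time is ignored. The optimal loss as a joint function of $\alpha$ and $\kappa$ remains open.

\end{document}
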